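# A short proof of the Pensky–Sapatinas theorems on multichannel boxcar deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pensky and Sapatinas constructed badly approximable $M$-tuples in a prescribed interval, with constant $e^{-6M\ln M}$. They used these to bound the risk of a wavelet estimator in boxcar deconvolution with a growing number $M$ of channels. We give short elementary proofs of both theorems. The constant improves to order $M^{-1/2}$, and the hypothesis that one coordinate is itself badly approximable is removed. Our risk bound has the exact order for their estimator, and shows that two constants in the original statement need correction. With smaller thresholds, the same proof shows that three channels attain the optimal rate up to logarithmic factors.

## 1. Setting and results

For $x\in\mathbb R^M$, let $|x|$ be the Euclidean norm and $\|x\|$ the Euclidean distance from $x$ to $\mathbb Z^M$.

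### The model and the estimator

Fix $0<a<b$ and a function $\gamma:[a,b]\to[\gamma_1,\gamma_2]\subset(0,\infty)$. A real $1$-periodic function $f$ is observed through $n=MN$ values
$$
y_{li}=\frac{\gamma(u_l)}2\int_{-u_l}^{u_l}f(i/N-x)\,dx+z_{li},\qquad 1\le l\le M,\quad 0\le i<N .
$$
Here $u_l\in[a,b]$, and the $z_{li}$ are independent standard Gaussians. Put $\beta=(2u_1,\dots,2u_M)$.

Let $g_m\in\mathbb R^M$ collect the Fourier coefficients of the kernels, and $Y_m\in\mathbb C^M$ those of the data:
$$
g_{m,l}=\gamma(u_l)\frac{\sin(\pi m\beta_l)}{2\pi m},\qquad g_{0,l}=\gamma(u_l)u_l,\qquad Y_{m,l}=\frac1N\sum_i y_{li}e^{-2\pi\sqrt{-1}\,mi/N}.
$$

Let $\varphi_{j_0k},\psi_{jk}$ ($j\ge j_0$, $0\le k<2^j$) be the periodized Meyer basis. We use only its standard properties [JKPR]: it is a real orthonormal basis, and the Fourier coefficients of a basis function of level $j$ have modulus at most $2^{-j/2}$ and vanish for $|m|>2^{j+1}$.

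For a basis function $\psi$ with Fourier coefficients $\psi_m$, estimate $\langle f,\psi\rangle$ by
$$
\sum_m\hat f_m\overline{\psi_m},\qquad\text{where } \hat f_m=\frac{g_m\cdot Y_m}{|g_m|^2}.
$$
The estimator $\hat f_n$ of [PS] keeps the estimated scaling coefficients. At levels $j_0\le j<J$ it applies the hard threshold $x\mapsto x\,\mathbf 1(|x|\ge\lambda_j)$, and it discards higher levels. Its tuning is
$$
\kappa=2+\frac1M,\quad n_M=Ne^{-6M\ln M},\quad 2^{j_0}\asymp\ln n,\quad 2^{(\kappa+1)J}\asymp n_M,\quad \lambda_j^2=\eta^2\,\frac{j\,2^{\kappa j}\ln n}{n_M}. \tag{1}
$$

Throughout, $1\le p,q\le\infty$, $s>1/\min(p,2)$ and $A>0$. Put $s'=s+\frac12-\frac1p$ and $s^*=\min(s,s')$, so that $s^*>\frac12$. Write $b_{jk}=\langle f,\psi_{jk}\rangle$. The Besov ball $B^s_{p,q}(A)$ is defined by
$$
\big|(\langle f,\varphi_{j_0k}\rangle)_k\big|_{\ell^p}+\big|\big(2^{js'}|(b_{jk})_k|_{\ell^p}\big)_{j\ge j_0}\big|_{\ell^q}\le A .
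$$
The risk is $R_n=\sup_{f\in B^s_{p,q}(A)}\mathbb E\int_0^1(\hat f_n-f)^2$.

Call the parameters *dense*, *critical* or *sparse* according as $s$ is greater than, equal to or less than $3(\frac1p-\frac12)$. Set
$$
\rho(\kappa)=\min\Big\{\frac{2s}{2s+\kappa+1},\ \frac{2s^*}{2s^*+\kappa}\Big\}.
$$
Thus $\rho(2)$ equals $2s/(2s+3)$ in the dense case and $s'/(s'+1)$ otherwise. Statistical statements are for large $n$. Constants implied by $\lesssim$ and $\asymp$ do not depend on $n$, $M$, $j$ or $f$.

### Previous results

Johnstone and Raimondo [JR] treated one channel using continued fractions. For fixed $M\ge2$, De Canditiis and Pensky [DP] obtained the dense exponent $2s/(2s+3+1/M)$. They assumed that $\beta$ is a badly approximable tuple and that one coordinate is a badly approximable number. The later work [KSW] retains both assumptions and the loss $1/M$. In [PS10] the exponent $\rho(2)$ is shown to be optimal, and is attained with $M\gtrsim n^{1/3}$ channels.

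For slowly growing $M$, the best results I know are the two theorems of [PS]. Their Theorem 1 constructs, in any given interval and for large $M$, a tuple with
$$
\max_l\operatorname{dist}(m\beta_l,\mathbb Z)\ge B_0\,e^{-6M\ln M}\,m^{-1/M}\qquad(m\ge1), \tag{2}
$$
where $B_0>0$ does not depend on $M$. Their Theorem 2 is a risk bound of the form (4) below, under the additional assumption that $\beta_1$ is badly approximable. I know of no proofs other than the original ones.

### Results

**Theorem 1.** Let $I$ be a bounded open interval and $D=\lceil 2/|I|\rceil$. Choose an integer $h$ with $(\frac{h+1}D,\frac{h+2}D)\subset I$. For every $M\ge1$, the numbers
$$
\beta_l=\frac{h+2^{\,l/(M+1)}}{D},\qquad 1\le l\le M,
$$
lie in $I$ and satisfy $\|m\beta\|\ge m^{-1/M}/(24D)$ for all $m\ge1$.

So (2) holds even with $M^{-1/2}$ in place of $e^{-6M\ln M}$. This answers the question in [PS, §7] of whether that constant can be improved.

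**Theorem 2.** Let $M\to\infty$ with $M\ln M=o(\ln n)$. Let $\beta\in(2a,2b)^M$ be any tuple satisfying (2), and use the tuning (1) with any $\eta>0$. Then
$$
R_n\lesssim\Lambda\Big(\frac{\ln^2n}{n_M}\Big)^{\rho(2+1/M)}, \tag{3}
$$
where $\Lambda=M$ in the critical case and $\Lambda=1$ otherwise. In particular, if $M\sim\nu\sqrt{\ln n/\ln\ln n}$ for some $\nu>0$, then
$$
R_n\le n^{-A_1/A_2}\exp\Big\{\sqrt{\ln n\,\ln\ln n}\,\Big[\frac{A_1}{A_2}\Big(3\nu+\frac1{A_2\nu}\Big)+o(1)\Big]\Big\}. \tag{4}
$$
Here $(A_1,A_2)=(2s,2s+3)$ in the dense case and $(2s',2s'+2)$ otherwise.

The $o(1)$ term is made explicit in (9) and (10). Section 5 shows that (3) is sharp. It also shows that the statement printed in [PS] is false for their estimator wherever it claims more than (3). With a different tuning, the printed bound does hold in every case:

**Theorem 3.** Let $3\le M\le n^{o(1)}$, and take $\beta$ from Theorem 1 with $I=(2a,2b)$. Use $2^{j_0}\asymp\ln n$, $2^{3J}\asymp N$ and $\lambda_j^2=\eta^24^j\ln n/N$, where $\eta\ge\eta_0(a,b,\gamma_1)$. Then
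$$R_n\lesssim(M\ln n/n)^{\rho(2)},$$
with an extra factor $\ln n$ in the critical case.

### What is simpler, and what is borrowed

Sections 2–4 contain the whole proof of Theorems 1 and 2.

* Theorem 1 uses the classical norm argument of Perron [P; S, Ch. II], as does [PS]. We apply it to the textbook polynomial $x^{M+1}-2$, whose conjugates are controlled by Parseval's identity. This removes the root localization, the special irreducibility proof, the Vandermonde system and the Stirling estimates.
* One pigeonhole lemma replaces continued fractions and the equidistribution lemma of [JR]. It needs no badly approximable coordinate, a hypothesis that [PS] do not verify for their tuple.
* One pointwise inequality and one pair of geometric series replace a six-term risk decomposition with five auxiliary resolution levels. Comparing the risk with $\sum\min(b_{jk}^2,\lambda_j^2)$ is the oracle method of Donoho and Johnstone [DJ].

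We also account for the aliasing caused by discrete sampling, which [PS] omit.

## 2. Proof of Theorem 1

Put $d=M+1$ and $\theta=2^{1/d}$. Since $1<\theta^l<2$ for $1\le l\le M$, each $\beta_l$ lies in $I$. Also $D\|m\beta\|\ge\|m(\theta,\dots,\theta^M)\|$. So it suffices to prove $|e|\ge m^{-1/M}/24$ whenever $e_l=c_l-m\theta^l$ with $c_1,\dots,c_M\in\mathbb Z$. We may assume $|e|\le1$.

Let $P(x)=mx^M+c_1x^{M-1}+\dots+c_M$, and let $\zeta$ run over the $d$-th roots of unity. The numbers $\theta\zeta$ are the roots of $x^d-2$, which is irreducible by Eisenstein's criterion. Hence $\prod_\zeta P(\theta\zeta)$ is a nonzero integer. Now
$$
P(\theta\zeta)=m\theta^M(1+\zeta+\dots+\zeta^M)+E(\zeta),\qquad E(\zeta)=\sum_{l=1}^Me_l(\theta\zeta)^{M-l},
$$
and Parseval's identity gives $\sum_\zeta|E(\zeta)|^2\le4d|e|^2$.

For $\zeta=1$ we get $|P(\theta)|\le4dm\le8^Mm$. For the other $M$ roots, $P(\theta\zeta)=E(\zeta)$. The AM–GM inequality therefore gives
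$$
1\le\prod_\zeta|P(\theta\zeta)|\le8^Mm\Big(\frac{4d|e|^2}M\Big)^{M/2}\le m\,(24|e|)^M.\qquad\blacksquare
$$

## 3. A counting lemma

Write $S(K)=\sum_{m=1}^K\|m\beta\|^{-2}$.

**Lemma.** If $\|m\beta\|\ge\delta>0$ for $1\le m\le K$, and $K\ge\delta^{-2}$, then $S(K)\le24K/\delta$.

*Proof.* For $r\ge\delta$ let $X=\{1\le m\le K:\|m\beta\|\le r\}$. We claim that $\#X\le12rK$.

We may assume $\#X>rK$. Then two elements of $X\cup\{0\}$ differ by a positive integer $d<1/r$, and $x=\|d\beta\|$ lies in $[\delta,2r]$. Choose an integer $k$ with $2r<kx\le4r$. Then $kd\le4/\delta$.

For integers $1\le i\le1/(8r)$ we have $ikx\le\frac12$, and so $\|ikd\beta\|=ikx>2r$. Hence the translates $X+ikd$, $0\le i\le1/(8r)$, are disjoint. There are more than $1/(8r)$ of them. They lie in $[1,3K/2]$, because $ikd\le1/(2r\delta)\le K/2$. This proves the claim.

By the claim, the $i$-th smallest of the numbers $\|m\beta\|$ is at least $\max(\delta,i/(12K))$. Thus
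$$
S(K)\le\int_0^\infty\max\Big(\delta,\frac t{12K}\Big)^{-2}dt=\frac{24K}\delta.\qquad\blacksquare
$$

## 4. Proof of Theorem 2

The only property of $f$ that we use is
$$
\Big(\sum_k|b_{jk}|^p\Big)^{1/p}\le A2^{-js'}\qquad(j\ge j_0). \tag{5}
$$
By Hölder's inequality, (5) for $p>2$ implies (5) for $p=2$. So assume $p\le2$. Then $s^*=s'$ and $\sum_kb_{jk}^2\le A^22^{-2js'}$.

Put $\varepsilon=\ln^2n/n_M$ and $\rho=\rho(\kappa)$. By (1),
$$
\varepsilon=n^{-1+o(1)},\qquad \varepsilon^{-1}\lesssim2^{(\kappa+1)J}\lesssim N,\qquad \lambda_j^2\lesssim\varepsilon2^{\kappa j}\quad(j<J). \tag{6}
$$
Since $\rho\le2s/(2s+3)<1$, any term of size $n^{-1+o(1)}$ is $O(\varepsilon^\rho)$.

**Step 1: the noise level.** We have $|g_0|\gtrsim1$. For $m\ne0$, the inequality $|\sin\pi x|\ge2\operatorname{dist}(x,\mathbb Z)$ gives $|g_m|\gtrsim\|m\beta\|/|m|$. Hence
$$
v_j:=\frac1{2^jN}\sum_{|m|\le2^{j+1}}|g_m|^{-2}\ \lesssim\ \frac{1+4^jS(2^{j+1})}{2^jN}. \tag{7}
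$$

Let $B=B_0e^{-6M\ln M}$, and let $j_1\ge j_0$ be the least integer with $2^{j_1}\ge B^{-4}$. Take $K=2^{j+1}$ and $\delta=BK^{-1/M}$. By (2), $\|m\beta\|\ge\delta$ for $1\le m\le K$.

For $j\le j_1$ use the trivial bound $S(K)\le K\delta^{-2}=n^{o(1)}$. For $j>j_1$ and $M\ge4$ we have $\delta^{-2}\le K$, so the Lemma gives $v_j\lesssim2^{\kappa j}/n_M$. Since $j_0\to\infty$, we conclude that
$$
2^{j_1}=n^{o(1)},\qquad \max_{j_0\le j\le j_1}v_j\le n^{-1+o(1)},\qquad \lambda_j^2\ge128\,v_j\ln n\quad(j>j_1). \tag{8}
$$
Steps 2–4 use only (5), (6), (8), $2\le\kappa\le3$ and $M=n^{o(1)}$.

**Step 2: one coefficient.** Let $\psi$ be a basis function of level $j<J$. Let $\xi$ be the error of its estimated coefficient before thresholding. This is a real Gaussian variable. We show that $\mathbb E\xi^2\le2v_j$.

All frequencies involved satisfy $|m|\le2^J<N/2$. For these, the $Y_{m,l}$ are uncorrelated with variance $1/N$. So
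$$\operatorname{Var}\xi=N^{-1}\sum_m|\psi_m|^2|g_m|^{-2}\le v_j.$$

Next, $\mathbb EY_m=f_mg_m+W_m$, where $W_m=\sum_{r\ne0}f_{m+rN}\,g_{m+rN}$ is the aliasing term. Since $|g_{m+rN}|^2\lesssim M/(rN)^2$, Cauchy–Schwarz gives
$$
\sum_{|m|<N/2}|W_m|^2\lesssim\frac M{N^2}\sum_{|m|>N/2}|f_m|^2\le\frac M{N^2}\sum_{j,k}b_{jk}^2\lesssim\frac M{N^2}.
$$
By Cauchy–Schwarz again, $(\mathbb E\xi)^2\le Nv_j\sum_{|m|<N/2}|W_m|^2\lesssim v_jM/N=o(v_j)$, as required.

**Step 3: thresholding.** Threshold $x+\xi$ at $\lambda$, and let $\Delta$ be the distance of the result from $x$. Always $\Delta\le\lambda+|\xi|$. If $|x|$ and $|\xi|$ are both less than $\lambda/2$, then $\Delta=|x|$. Hence
$$
\Delta^2\le9\min(x^2,\lambda^2)+9\,\xi^2\,\mathbf 1(|\xi|\ge\lambda/2).
$$

For $j_1<j<J$, Step 2 and (8) give $|\mathbb E\xi|\le\lambda_j/4$, and so
$$\mathbb P(|\xi|\ge\lambda_j/2)\le2e^{-\lambda_j^2/(64v_j)}\le2n^{-2}.$$
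Since $\mathbb E\xi^4\le3(\mathbb E\xi^2)^2$, Cauchy–Schwarz gives $\mathbb E\,\xi^2\mathbf 1(|\xi|\ge\lambda_j/2)\le\lambda_j^2/n$. By (6), these terms sum over $j$ and $k$ to $O(\varepsilon)$.

The scaling coefficients and the levels $j\le j_1$ contribute at most $n^{-1+o(1)}$ to the risk, by $\Delta\le\lambda+|\xi|$, (6) and (8). The levels $j\ge J$ contribute $\lesssim2^{-2Js'}\lesssim\varepsilon^{2s'/(\kappa+1)}\le\varepsilon^\rho$, because $2s'>1$. Altogether,
$$
\mathbb E\int_0^1(\hat f_n-f)^2\lesssim\varepsilon^\rho+\sum_{j\ge j_0}Q_j,\qquad Q_j=\sum_k\min(b_{jk}^2,\varepsilon2^{\kappa j}).
$$

**Step 4: summation.** By (5) and the inequality $\min(x^2,y^2)\le|x|^p|y|^{2-p}$,
$$
Q_j\lesssim\min\big\{\varepsilon2^{(\kappa+1)j},\ \ \varepsilon^{1-p/2}2^{-wj},\ \ 2^{-2s'j}\big\},\qquad w=ps-(\kappa+1)\Big(1-\frac p2\Big).
$$

* The first two bounds agree at $2^j=\varepsilon^{-1/(2s+\kappa+1)}$, with value $\varepsilon^{2s/(2s+\kappa+1)}$.
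* The last two agree at $2^j=\varepsilon^{-1/(2s'+\kappa)}$, with value $\varepsilon^{2s'/(2s'+\kappa)}$.

Use the first pair if $w>0$ and the last pair if $w<0$. In either case the bounds decay geometrically on both sides of the crossing point, so
$$
\sum_jQ_j\lesssim(1+|w|^{-1})\,\varepsilon^\rho .
$$
(If $w=0$, the last pair gives $\varepsilon^\rho\ln n$. This is needed only for Theorem 3.)

As $M\to\infty$, $w$ tends to a nonzero limit unless the parameters are critical. In the critical case $|w|=(1-p/2)/M$ with $p<2$. This proves (3).

**Step 5: the form (4).** Write $L=\ln n$, $L_2=\ln L$ and $L_3=\ln L_2$. Since $M$ is an integer, adjust $\nu$ by $o(1)$ so that $M=\nu\sqrt{L/L_2}$ exactly. For constants $A_1,A_2,A_3>0$, define $\alpha_n=\alpha_n(A_1,A_2,A_3)$ by
$$
\begin{aligned}
\ln\alpha_n={}&\frac{A_1}{A_2}\Big(3\nu+\frac1{A_2\nu}\Big)\sqrt{LL_2}+\frac{3A_1}{A_2}M(2\ln\nu-L_3)\\
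&+\Big(\frac{A_3}{A_2}-\frac{A_1}{A_2^3\nu^2}\Big)L_2+\Big(\frac{A_1}{2A_2}-\frac{3A_1}{A_2^2}\Big)(L_2-L_3).
\end{aligned}\tag{9}
$$
This is the factor $\alpha_n$ of [PS], with their remainder $r_n$ multiplied out. We have
$$
\ln n_M=L-(6M+1)\ln M,\qquad \ln M=\ln\nu+\tfrac12(L_2-L_3).
$$
Expanding $(A_2+1/M)^{-1}$ to second order in $1/M$ gives
$$
\frac{A_3L_2-A_1\ln n_M}{A_2+1/M}=-\frac{A_1}{A_2}L+\ln\alpha_n+O(1).
$$
With $A_1,A_2$ as in Theorem 2, we have $\rho=A_1/(A_2+1/M)$ for large $n$. Therefore
$$
R_n\lesssim\Lambda\varepsilon^\rho\asymp\Lambda\,n^{-A_1/A_2}\,\alpha_n(A_1,A_2,2A_1), \tag{10}
$$
which implies (4). $\blacksquare$

## 5. Sharpness and the printed constants

**Proposition.** Under the hypotheses of Theorem 2, $R_n\gtrsim\varepsilon^\rho$. In the critical case with $q=\infty$, $R_n\gtrsim M\varepsilon^\rho$.

*Proof.* A thresholded coefficient is either $0$ or at least $\lambda_j$ in modulus. So a true coefficient equal to $\lambda_j/2$ costs at least $\lambda_j^2/4$, whatever the data. In each example below $j\asymp\ln n$, so $\lambda_j^2\asymp\varepsilon2^{\kappa j}$. Unspecified coefficients are zero.

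Take the largest $j$ with $2^{j(s+1/2)}\lambda_j\le2A$, and set all $2^j$ coefficients of that level equal to $\lambda_j/2$. This function lies in the ball and costs $\gtrsim\varepsilon^{2s/(2s+\kappa+1)}$. That settles $p\ge2$.

For $p<2$, also take the largest $j=j_*$ with $2^{js'}\lambda_j\le2A$, and set one coefficient of that level equal to $\lambda_j/2$. This costs $\gtrsim\varepsilon^{2s'/(2s'+\kappa)}$. The two examples prove the first assertion.

In the critical case with $q=\infty$, use $\lfloor(2A2^{-js'}/\lambda_j)^p\rfloor$ such coefficients at each level $j_*-M<j\le j_*$. This number lies between $1$ and $2^{O(M)}\le2^j$. Each of these $M$ levels costs $\gtrsim\varepsilon^{1-p/2}2^{-wj}\asymp\varepsilon^\rho$, since $|w|\le1/M$. $\blacksquare$

Theorem 2 of [PS] states $R_n\lesssim n^{-2s/(2s+3)}\alpha_n$ in the dense case, and $R_n\lesssim(\ln n/n)^{s'/(s'+1)}\alpha_n$ otherwise. Its constants compare with (10) as follows.

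| Range | $(A_1,A_2,A_3)$ in [PS] | $(A_1,A_2,A_3)$ in (10) |
|---|---|---|
| $p\ge2$ | $(2s,\ 2s+3,\ 2s)$ | $(2s,\ 2s+3,\ 4s)$ |
| $6/(2s+3)<p<2$ | $(2s,\ 2s+3,\ 4s)$ | the same |
| $p\le6/(2s+3)$ | $(2s',\ 2s'+3,\ 4s')$ | $(2s',\ 2s'+2,\ 4s')$ |

By the Proposition, both changes are necessary for the tuning (1). The first affects only the remainder $r_n=o(1)$. The second corrects a misprint, since the proof in [PS] also arrives at the denominator $2s'+2+1/M$. The factor $M$ in the critical case is necessary when $q=\infty$, and it too affects only the $o(1)$ remainder.

## 6. Proof of Theorem 3

We use the classical gap principle (see [F, §1]) in dimension $M$. Let $c=1/(24D)$ and $\delta=cK^{-1/M}$. By Theorem 1, the points $m\beta$, $0\le m\le K$, are $\delta$-separated modulo $\mathbb Z^M$.

Let $r_i\ge\delta$ be the $i$-th smallest of the numbers $\|m\beta\|$, $1\le m\le K$. Choose shortest representatives in $\mathbb R^M$ of the corresponding first $i$ points. The open balls of radius $\delta/2$ around them are disjoint, and lie in the ball of radius $3r_i/2$ around $0$. Comparing volumes gives $r_i\ge\delta\,i^{1/M}/3$. So for $M\ge3$,
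$$
S(K)\le9\delta^{-2}\sum_{i\le K}i^{-2/M}\le27K/c^2 .
$$

By (7), $v_j\lesssim4^j/N$, with a constant depending only on $a,b,\gamma_1$. Hence, for $\eta\ge\eta_0(a,b,\gamma_1)$, conditions (6) and (8) hold with $\kappa=2$, $\varepsilon=\ln n/N$ and $j_1=j_0$. Steps 2–4 now give the result. $\blacksquare$

For $M\sim\nu\sqrt{\ln n/\ln\ln n}$, this bound is $O(n^{-\rho(2)}\ln^{5/2}n)$. Since $\alpha_n$ grows faster than every power of $\ln n$, it is smaller than the bound printed in [PS] in all three ranges.
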